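\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{A Short Proof of Exponential Segregation\\ in the Two-Dimensional Schelling Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Immorlica, Kleinberg, Lucier and
Zadimoghaddam that the two-dimensional Schelling model, with tolerance slightly
below $1/2$, produces monochromatic regions whose expected radius is exponential
in the area of a neighborhood. The proof uses binomial estimates, union bounds and
Harris's inequality, and needs no first-passage percolation.
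\end{abstract}

\section{Introduction}
\label{sec:intro}

In 1971 Schelling~\cite{Schelling} observed that a population can sort itself into
large homogeneous districts even though each member objects only to being in a
small local minority. The effect is easy to simulate, but proofs for the
noise-free dynamics came some forty years later. On a ring, Brandt, Immorlica, Kamath
and Kleinberg~\cite{BIKK} showed that tolerance $\tau=1/2$ leads to monochromatic
intervals of length polynomial in the neighborhood radius $w$. Barmpalias, Elwes
and Lewis-Pye~\cite{BELP14} showed that the length becomes exponential when $\tau$
is somewhat smaller.

Immorlica, Kleinberg, Lucier and Zadimoghaddam~\cite{IKLZ} proved the
two-dimensional counterpart. If $\tau=(1-\eps)/2$ with $\eps$ small, then the
final monochromatic region around a given node has expected radius
$e^{\Theta(\eps^2w^2)}$. In their argument a rare fluctuation of the initial
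configuration creates a monochromatic patch, and the patch grows into a large disc
before the opposite color can interfere. The disc then survives forever. Most of the
effort goes into two places. To create the patch, they condition on an unusually
biased neighborhood and run an induction over nested diamonds, using
concentration for negatively correlated variables. To control the growth, they
couple the dynamics with two first-passage percolation processes and apply
Kesten's estimates~\cite{Kesten}.

Omidvar and Franceschetti~\cite{OF1} gave a second proof, valid for
$0.433<\tau<1/2$. It starts from a different local configuration, which they
analyze by conditional concentration, and it also relies on Kesten's estimates.
They later obtained bounds that hold with high probability, by way of a shape
theorem~\cite{OF2,OF3}. Those results go beyond the theorem of~\cite{IKLZ}, and we
do not reprove them.

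This paper gives a complete elementary proof of the theorem of~\cite{IKLZ} and of
its matching upper bound. We keep the plan of that paper, but make two changes
that remove most of the work.

The first change concerns the initial configuration. We call a node \emph{fair} if
its neighborhood, with any one square cut out, has spin sum at most $\eps(2w+1)$
standard deviations below zero. Fairness alone shows that a node cannot start the
opposite color, that a single large spin sum nearby creates a patch, and that the
patch spreads. No conditional distribution has to be analyzed.

The second change concerns time. The distances involved are exponential in $w^2$,
so the speeds of the two colors are needed only up to factors polynomial in $w$.
At that precision each speed follows from one union bound.

Section~\ref{sec:model} states the theorem and Section~\ref{sec:outline} outlines
the argument. Sections~\ref{sec:seeds} and~\ref{sec:growth} treat the initial
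configuration and the dynamics, and Section~\ref{sec:main} finishes the proof.
The appendices contain a routine binomial estimate and the upper bound.

\subsection{Other Related Work}

The dynamics is a threshold voter system of the kind studied by Durrett and
Steif~\cite{DS}. Barmpalias, Elwes and Lewis-Pye~\cite{BELP16} treat two and three
dimensions when the two colors may have different tolerances, and Holden and
Sheffield~\cite{HS} study scaling limits at $\tau=1/2$.

Several of our ingredients have precedents. That a monochromatic block makes the
nodes around it follow, and that a large disc is stable, are both used
in~\cite{IKLZ}; we give direct proofs. Our upper bound follows the outline of
theirs. Starting the growth from a small square whose minority nodes are all
unhappy at once is an idea of~\cite{OF1}, where correlation inequalities are also
used to combine monotone events. Bounding the speed of influence by counting chains of
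clock rings is a standard device for interacting particle systems, familiar from
growth models such as Richardson's~\cite{Richardson}. Finally, our bounds identify
the constant in the exponent as $\eps\to0$. Its value agrees with the
high-probability bounds of~\cite{OF2}, and we do not claim it as new.

\section{Model}
\label{sec:model}

The nodes are the points of the $n\times n$ discrete torus. Let $N_r(x)$ be the set
of nodes at $\ell_\infty$ distance at most $r$ from $x$. For an integer $r\ge0$ we
call it a \emph{square} of radius $r$. The \emph{neighborhood} of $x$ is
$N(x)=N_w(x)$. It has side $m=2w+1$ and area $A=m^2$.

At time $t$ each node $x$ carries a spin $\sigma_t(x)\in\{+1,-1\}$, and the initial
spins are independent and uniform. For a set $S$ we put
$\sigma_t(S)=\sum_{y\in S}\sigma_t(y)$, and we call $S$ \emph{positive} if all its
spins are $+1$. The \emph{bias} of $x$ is $b_t(x)=\sigma_t(N(x))$. With
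tolerance $\tau=(1-\eps)/2$, node $x$ is \emph{unhappy} if fewer than $\tau A$ nodes
of $N(x)$ have its spin, that is, if
\[
  \sigma_t(x)\,b_t(x)<-\eps A .
\]
The nodes have rate-one Poisson clocks, independent of each other and of
$\sigma_0$. A node flips when its clock rings while it is unhappy. Every flip
lowers the number of pairs of neighbors with different spins, so almost surely the
configuration is constant from some finite time $T$ on. Let $r_T(x)$ be the largest
$r<n/2$ such that $x$ lies in a square of radius $r$ that is monochromatic in
$\sigma_T$.

As in~\cite{IKLZ}, we take $\eps$ small, $w$ large in terms of $\eps$, and $n$ large in
terms of $w$. Concretely, we assume throughout that
\begin{equation}
\label{eq:standing}
  0<\eps\le10^{-4},\qquad w\ge2,\qquad \eps^2w^2\ge16\ln w,\qquad n\ge e^{2\eps^2w^2}.
\end{equation}
All constants in $O(\cdot)$ are absolute.

\begin{theorem}
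\label{thm:main}
Under~\eqref{eq:standing}, every node $x$ satisfies
\[
  \ln\E[r_T(x)]\;\ge\;\bigl(1-O(\eps^{1/4})\bigr)\,\eps^2w^2-O(\ln w).
\]
In particular, for any fixed $c<1$ and all sufficiently small $\eps>0$, we have
$\E[r_T(x)]\ge e^{c\eps^2w^2}$ once $w$ and then $n$ are large enough.
\end{theorem}

The second assertion contains Theorem~1 of~\cite{IKLZ}, which states the bound for
some $c>0$. Appendix~\ref{app:upper} shows that no $c>1$ is possible.

We quote two classical facts. \emph{Hoeffding's inequality}~\cite{Hoeffding} says
that a sum of $f\ge1$ independent uniform signs is less than $-s$ with probability at
most $e^{-s^2/(2f)}$, for $s\ge0$. \emph{Harris's inequality}~\cite{Harris} says that
$\Pr[\mathcal E\cap\mathcal E']\ge\Pr[\mathcal E]\Pr[\mathcal E']$ whenever $\mathcal E$ and
$\mathcal E'$ are increasing events of finitely many independent signs. Here an event is
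increasing if it is preserved when a $-1$ is changed to $+1$.

\section{Proof Strategy}
\label{sec:outline}

Put $\lambda=\eps^2A/2$, so that $\lambda/2$ is about $\eps^2w^2$. In this outline we ignore
factors polynomial in $w$.

\medskip\noindent
\textbf{1.} A node is unfair with probability at most $e^{-\lambda}$. So with constant
probability all nodes within distance $e^{\lambda/2}$ of $x$ are fair.
(Lemma~\ref{lem:fair}.)

\medskip\noindent
\textbf{2.} A \emph{seed} is a node whose neighborhood, slightly shrunk, has spin sum
slightly above $\eps A$. Seeds have probability $e^{-(1+O(\eps^{1/4}))\lambda}$ or more. So a seed
lies within distance $e^{\lambda/2}$ of $x$ with probability at least
$e^{-O(\eps^{1/4})\lambda}$. (Lemma~\ref{lem:seed} and Section~\ref{sec:main}.)

\medskip\noindent
\textbf{3.} Among fair nodes, flips to $-1$ can only arrive from outside, and they travel
at bounded speed. Until they arrive, a seed creates a positive square whose radius
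grows by one whenever all nearby clocks have rung.
(Lemmas~\ref{lem:clocks} and~\ref{lem:growth}.)

\medskip\noindent
\textbf{4.} A large positive disc stays positive (Lemma~\ref{lem:disc}). Hence
$r_T(x)$ reaches $e^{\lambda/2}$ with probability at least $e^{-O(\eps^{1/4})\lambda}$,
which gives the theorem.

\section{Fair Nodes and Seeds}
\label{sec:seeds}

Besides $\lambda=\eps^2A/2$, we use the parameters
\[
  \delta=3\eps^{1/4},\qquad k=\lceil\sqrt{\eps}\,m\rceil,\qquad
  \rho=\bigl\lfloor e^{\lambda/2}/(10A^4)\bigr\rfloor .
\]
By~\eqref{eq:standing} we have $\eps w\ge1$, so $w\ge10^4$ and $k\le2\sqrt\eps\,m$. It follows that
\begin{equation}
\label{eq:k}
  (2k+1)^2>2\eps A,\qquad 2k+1\le w,\qquad A-(m-2k)^2\le4km\le\delta^2A .
\end{equation}
Also $e^{\lambda/2}\ge w^{16}\ge10A^5$, so $\rho\ge A$. Since $n\ge e^{\lambda/2}$,
squares of radius up to $2\rho A^3+w$ do not wrap around the torus.

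\begin{definition}
A node $y$ is \emph{fair} if
\[
  \sigma_0\bigl(N(y)\setminus S\bigr)\;\ge\;-\eps\sqrt{A\,(A-|S|)}
\]
whenever $S$ is empty or is a square contained in $N(y)$. A node $z$ is a
\emph{seed} if
\[
  \sigma_0\bigl(N_{w-k}(z)\bigr)>(1+\delta)\,\eps A .
\]
\end{definition}

Both conditions are increasing events of $\sigma_0$.

\begin{lemma}
\label{lem:fair}
For any $x$, all nodes of $N_{2\rho A^3}(x)$ are fair with probability at least $3/4$.
\end{lemma}
\begin{proof}
There are at most $25\rho^2A^6\le e^{\lambda}/(4A^2)$ nodes $y$, and at most $A^2$ sets $S$ for
each. By Hoeffding's inequality, each pair $(y,S)$ violates the condition with
probability at most $e^{-\lambda}$.
\end{proof}

\begin{lemma}
\label{lem:seed}
The probability $q$ that a given node is a seed satisfies
$q\ge A^{-1}e^{-(1+O(\delta))\lambda}$.
\end{lemma}

This is the usual lower bound for a binomial tail. The calculation is in
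Appendix~\ref{app:seed}.

\section{Growth from a Seed}
\label{sec:growth}

Fix a node $z$ and an integer $r$ with $A\le r\le\rho$, and set
\[
  t_1=2rA,\qquad \ell=8At_1,\qquad R=rA^3 .
\]
Divide the time interval $(0,t_1]$ into $2r$ \emph{rounds} of length $A$. A
\emph{chain} is a sequence of nodes $y_1,\dots,y_\ell$ with $y_\ell\in N_{3r}(z)$ and
$y_i\in N(y_{i+1})$ for $i<\ell$. Every chain lies in $N_R(z)$, because
$3r+\ell w\le R$.

\begin{definition}
The clocks are \emph{regular} for $(z,r)$ if
\begin{enumerate}
\item[(a)] every node of $N_{3r}(z)$ rings in every round, and
\item[(b)] there is no chain whose nodes $y_1,\dots,y_\ell$ ring at times
$s_1<\dots<s_\ell\le t_1$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:clocks}
The clocks are regular for $(z,r)$ with probability at least $1/2$.
\end{lemma}
\begin{proof}
The square $N_{3r}(z)$ has at most $49r^2$ nodes. So (a) fails with probability at
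most $98r^3e^{-A}$, which is below $1/4$ since $r\le e^{A/4}$.

For a fixed chain, wait for the first ring of $y_1$, then for the next ring of
$y_2$, and so on. The total wait is a sum of $\ell$ independent rate-one exponentials,
so it is at most $t_1$ with probability at most $t_1^\ell/\ell!$. There are at most
$49r^2A^\ell$ chains. So (b) fails with probability at most
$49r^2(eAt_1/\ell)^\ell=49r^2(e/8)^\ell$, which is below $1/4$ since $\ell\ge16r$.
\end{proof}

The next lemma is deterministic.

\begin{lemma}
\label{lem:growth}
Suppose that $z$ is a seed, all nodes of $N_R(z)$ are fair, and the clocks are regular
for $(z,r)$. Then $N_{2r}(z)$ is positive at time $t_1$.
\end{lemma}
\begin{proof}
Taking $S=\emptyset$ shows that a fair node $y$ has $b_0(y)\ge-\eps A$. So $y$ can
flip to $-1$ only after some node of $N(y)$ has flipped to $-1$. If a node of
$N_{3r}(z)$ flipped to $-1$ by time $t_1$, then tracing back $\ell-1$ times would
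produce a chain forbidden by~(b). Hence no spin in $N_{3r}(z)$ decreases up to
time $t_1$.

Let $y\in N_{k+2r}(z)$, so that $N(y)\subseteq N_{3r}(z)$. By the previous paragraph and
the fairness of $y$,
\begin{equation}
\label{eq:pull}
  b_t(y)\;\ge\;\sigma_t(S)-\eps\sqrt{A\,(A-|S|)}
  \qquad\text{for all squares $S\subseteq N(y)$ and all $t\le t_1$.}
\end{equation}
Moreover, if $b_t(y)>\eps A$ throughout a round, then by~(a) node $y$ is positive from
the end of that round until time $t_1$. We now show by induction on $j\le2r$ that
$N_{k+j-1}(z)$ is positive at the end of round $j$. The case $j=2r$ proves the lemma.

For $j=1$, let $y\in N_k(z)$ and take $S=N_{w-k}(z)\subseteq N(y)$. Since $z$ is a
seed, $\sigma_t(S)\ge\sigma_0(S)>(1+\delta)\eps A$. By~\eqref{eq:k}, $A-|S|\le\delta^2A$.
So~\eqref{eq:pull} gives $b_t(y)>\eps A$ throughout round $1$.

Now suppose that $N_{k+j-1}(z)$ is positive at the end of round $j<2r$, and let
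$y\in N_{k+j}(z)$. Choose $u\in N_{j-1}(z)$ within distance $k+1$ of $y$, and take
$S=N_k(u)$. Then $S\subseteq N_{k+j-1}(z)$ is positive, and
$S\subseteq N_{2k+1}(y)\subseteq N(y)$. So~\eqref{eq:pull} and~\eqref{eq:k} give
$b_t(y)\ge(2k+1)^2-\eps A>\eps A$ throughout round $j+1$.
\end{proof}

\section{Completing the Proof of Theorem~\ref{thm:main}}
\label{sec:main}

It remains to protect the region after time $t_1$. The corners of a square can erode,
so we pass to a disc, as in~\cite{IKLZ}.

\begin{lemma}
\label{lem:disc}
Let $A\le r\le\rho$. If the disc $B=\{y:\|y-z\|_2\le2r\}$ is positive at some time,
then it is positive at all later times.
\end{lemma}
\begin{proof}
It is enough to show that no $y\in B$ is unhappy while $B$ is positive. Put $z$ at the
origin. If $\|y\|_\infty\le2w^2$, then $N(y)\subseteq B$, because $2r\ge8w^2$. So
assume, by symmetry, that the first coordinate of $y$ exceeds $2w^2$ in absolute
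value.

Write the nodes of $N(y)$ as $y+v$ with $v\in\{-w,\dots,w\}^2$. If
$\langle y,v\rangle\ge w^2$, then
\[
  \|y-v\|_2^2=\|y\|_2^2-2\langle y,v\rangle+\|v\|_2^2\le\|y\|_2^2 .
\]
Thus $y-v\in B$, and the pair $y\pm v$ contributes at least $0$ to the bias of $y$. The
remaining $v$ satisfy $|\langle y,v\rangle|<w^2$. Each of the $m$ rows contains at most
one of them, since a step along a row changes $\langle y,v\rangle$ by more than $2w^2$.
So the bias of $y$ is at least $-m\ge-\eps A$.
\end{proof}

Since $N_r(z)\subseteq B\subseteq N_{2r}(z)$, we obtain the following.

\begin{corollary}
\label{cor:final}
Under the hypotheses of Lemma~\ref{lem:growth}, $N_r(z)$ is positive in $\sigma_T$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $r=\rho$. Let $\mathcal F$ be the event of Lemma~\ref{lem:fair}, and let
$\mathcal S$ be the event that $N_{r/2}(x)$ contains a seed. This set has side at least $r$, so it
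contains at least $r^2/A$ nodes with pairwise disjoint neighborhoods. These nodes are
seeds independently. Since $r\ge e^{\lambda/2}A^{-O(1)}$, Lemma~\ref{lem:seed} gives
\[
  \Pr[\mathcal S]\;\ge\;1-e^{-qr^2/A}\;\ge\;\tfrac12\min\{1,\;qr^2/A\}
  \;\ge\;A^{-O(1)}e^{-O(\delta)\lambda}.
\]
Both events are increasing, so $\Pr[\mathcal F\cap\mathcal S]\ge\frac34\Pr[\mathcal S]$ by
Harris's inequality.

Fix $\sigma_0\in\mathcal F\cap\mathcal S$ and choose a seed $z\in N_{r/2}(x)$. All nodes of
$N_R(z)\subseteq N_{2\rho A^3}(x)$ are fair. The clocks are independent of $\sigma_0$, so
they are regular for $(z,r)$ with probability at least $1/2$. In that case
Corollary~\ref{cor:final} shows that $N_r(z)$, which contains $x$, is positive in
$\sigma_T$. Therefore
\[
  \E[r_T(x)]\;\ge\;\tfrac38\,r\,\Pr[\mathcal S]\;\ge\;A^{-O(1)}e^{(1-O(\delta))\lambda/2}.
\]
The theorem follows, since $\delta=3\eps^{1/4}$ and
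$\lambda/2=\eps^2(w+\frac12)^2=(1+O(\eps))\,\eps^2w^2$.
\end{proof}

The positive square found here contains $N_{r/2}(x)$. So the same lower bound holds for the
expected radius of the largest monochromatic square \emph{centered} at $x$.

\appendix

\section{Proof of Lemma~\ref{lem:seed}}
\label{app:seed}

The square $N_{w-k}(z)$ has $M=(m-2k)^2$ nodes, and $(1-\delta^2)A\le M<A$
by~\eqref{eq:k}. Let $h$ be the least integer greater than $(1+\delta)\eps A$ with the
same parity as $M$. Since $\eps^2A\ge1$, we have $h\le(1+\delta+2\eps)\eps A$. As
$\delta\le0.3$, it follows that $a=h/M\le2\eps$.

Put $i=(M+h)/2$. The binomial distribution with $M$ trials and success probability
$i/M=(1+a)/2$ has its mode at $i$, so
\[
  \binom Mi\Bigl(\frac{1+a}2\Bigr)^{i}\Bigl(\frac{1-a}2\Bigr)^{M-i}
  \;\ge\;\frac1{M+1}\;\ge\;\frac1A .
\]
Hence $q\ge2^{-M}\binom Mi\ge A^{-1}e^{-MI(a)}$, where
\[
  I(a)=\tfrac{1+a}2\ln(1+a)+\tfrac{1-a}2\ln(1-a)=\tfrac12a^2+O(a^4).
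\]
Finally, $MI(a)=(1+O(\eps^2))\,h^2/(2M)\le(1+O(\delta))\lambda$. \qed

\section{A Matching Upper Bound}
\label{app:upper}

Applying Corollary~\ref{cor:final} at the smallest scale, $r=A$, shows that
Theorem~\ref{thm:main} is sharp.

\begin{theorem}
Under~\eqref{eq:standing}, every node $x$ satisfies
\[
  \ln\E[r_T(x)]\;\le\;\bigl(1+O(\eps^{1/4})\bigr)\,\eps^2w^2+O(\ln w).
\]
\end{theorem}
\begin{proof}
Take $r=A$, so that $R=A^4$. Let $\mathcal E^+(z)$ be the event that the hypotheses of
Lemma~\ref{lem:growth} hold at $z$. By Harris's inequality and
Lemmas~\ref{lem:fair} and~\ref{lem:clocks}, it has probability at least
$q\cdot\frac34\cdot\frac12\ge q/4$. It is determined by the initial spins and the clocks in
$N_{R+w}(z)$, a square of side $D=2(R+w)+1$. By Corollary~\ref{cor:final}, it forces
$\sigma_T(z)=+1$. Reversing all spins gives an event $\mathcal E^-(z)$ with the same
properties that forces $\sigma_T(z)=-1$.

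Suppose that $r_T(x)\ge jD$ for an integer $j\ge1$. Then one of the four $jD\times jD$ boxes
with a corner at $x$ is monochromatic in $\sigma_T$. Each box splits into $j^2$ disjoint
squares of side $D$. In a monochromatic box, either $\mathcal E^+$ fails at all $j^2$
centers or $\mathcal E^-$ does. By independence,
$\Pr[r_T(x)\ge jD]\le8e^{-qj^2/4}$. Therefore
\[
  \E[r_T(x)]\;\le\;D\Bigl(1+8\sum_{j\ge1}e^{-qj^2/4}\Bigr)
  \;\le\;D\bigl(1+8\sqrt{\pi/q}\,\bigr)
  \;\le\;A^{O(1)}e^{(1+O(\delta))\lambda/2},
\]
where the last step is Lemma~\ref{lem:seed}. Substituting the values of $\delta$ and $\lambda$
completes the proof.
\end{proof}

\end{document}
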